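\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{{\bf R}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\dv}{{\rm div}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\pf}[1]{\medskip\noindent{\em #1: }}
\newcommand{\fin}{\hfill //\medskip}

\title{Sharp heat kernel estimates for critical Schr\"odinger operators\\
from the interior Harnack inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the two-sided heat kernel estimates of Filippas,
Moschini and Tertikas for $-\Delta-\frac{(N-2)^2}{4}|x|^{-2}$ and
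$-\Delta-\frac14\dist(x,\partial\Omega)^{-2}$ on a bounded $C^2$ domain, and of
the Harnack inequality up to the boundary on which they rest. The main step is
an elementary lemma: after the ground state transform, a subsolution that grows
at most polynomially towards the singular set is bounded. Interior Harnack chains
give such growth for a positive solution and for its reciprocal, so two
applications of the lemma prove the Harnack inequality. No weighted Poincar\'e,
Sobolev or logarithmic Sobolev inequality is needed.
\end{abstract}

\section{Introduction and main results}

Since the work of Moser \cite{Mo} and Aronson \cite{A}, parabolic Harnack
inequalities have been a standard route to two-sided heat kernel bounds.
Grigor'yan \cite{G}, Saloff-Coste \cite{SC1} and Sturm \cite{St} showed that they
amount to volume doubling together with a Poincar\'e inequality on balls.

Under Dirichlet conditions the heat kernel also carries the boundary behavior of
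the first eigenfunction; for the Laplacian see Davies and Simon \cite{DS} and
Zhang \cite{Z}. Filippas, Moschini and Tertikas \cite{FMT1} found the sharp
estimates for the two critical Hardy potentials. They divide by the first
eigenfunction, prove weighted Poincar\'e and Sobolev inequalities for the
resulting degenerate operator, and carry out Moser's iteration up to the
boundary. For large times they use improved Hardy and logarithmic Sobolev
inequalities. The extensions in \cite{FMT2} and in Barbatis, Gkikas and Tertikas
\cite{BGT} follow the same scheme. The theory of Gyrya and Saloff-Coste
\cite{GS} and Lierl and Saloff-Coste \cite{LS} for inner uniform domains also
passes through a weighted Poincar\'e inequality, to which Sturm's theorem is
then applied.

In this work we obtain the estimates of \cite{FMT1} from classical
{\em interior} estimates and one integration by parts in the normal direction.

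Throughout, $\Omega\subset\R^N$, $N\ge2$, is a bounded $C^2$ domain with
$0\in\Omega$, and
\[
d(x)=\dist(x,\partial\Omega),\qquad D=\Omega\setminus\{0\},\qquad
\delta(x)=\dist(x,\partial D)=\min\{|x|,d(x)\}.
\]
We write $f\asymp g$ if $f/g$ lies between two positive constants. We say that a
kernel $p$ has {\em Gaussian bounds with profile} $F=F(t,x,y)$ if for every $T>0$
there are $C_1,C_2>0$ such that
\[
C_1F\,t^{-\frac N2}e^{-C_2\frac{|x-y|^2}{t}}\le p(t,x,y)\le
C_2F\,t^{-\frac N2}e^{-C_1\frac{|x-y|^2}{t}},\qquad x,y\in D,\quad 0<t\le T.
\]
The operator $-\Delta-V$ is defined by closing the form
$\EE[u]=\int_\Omega(|\nabla u|^2-Vu^2)\,dx$, $u\in C_0^\infty(\Omega)$, in
$L^2(\Omega)$, and $\lambda_1$ denotes the bottom of its spectrum. The next two
statements contain Theorems 1.1--1.4 of \cite{FMT1}.

\begin{theorem}\label{point}
Let $N\ge3$ and $V=\frac{(N-2)^2}{4|x|^2}$. The heat kernel $k$ of $-\Delta-V$ has
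Gaussian bounds with profile
\[
\min\Big\{(|x|+\sqrt t)^{\frac{N-2}2}(|y|+\sqrt t)^{\frac{N-2}2},\
\frac{d(x)d(y)}t\Big\}\,(|x||y|)^{\frac{2-N}2}.
\]
For each $T>0$ we have
$k(t,x,y)\asymp d(x)d(y)(|x||y|)^{\frac{2-N}2}e^{-\lambda_1t}$ when $t\ge T$.
\end{theorem}

\begin{theorem}\label{bdry}
Let $N\ge2$ and $V=\frac1{4d^2}$. The heat kernel $h$ of $-\Delta-V$ has Gaussian
bounds with profile
\[
\min\Big\{1,\ \Big(\frac{d(x)d(y)}t\Big)^{\frac12}\Big\}.
\]
For each $T>0$ we have
$h(t,x,y)\asymp d^{\frac12}(x)d^{\frac12}(y)e^{-\lambda_1t}$ when $t\ge T$.
\end{theorem}

In Theorem \ref{bdry} the bounds extend to the origin by continuity. As in
\cite{FMT2}, $\Omega$ need not be convex.

Both theorems come from results on the degenerate operator
\begin{equation}\label{L}
L=-\frac1m\dv(mA\nabla\,\cdot\,),\qquad m\asymp|x|^\lambda d^\alpha,\qquad
\alpha\ge1,\quad 2-N\le\lambda\le0.
\end{equation}
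Here $m$ and the symmetric matrix $A$ are measurable, and
$\Lambda^{-1}\le A\le\Lambda$. Put $d\mu=m\,dx$ and
\[
\HH=H^1(D,\mu)=\{f\in H^1_{loc}(D):\ f,|\nabla f|\in L^2(\mu)\}.
\]
We realize $L$ in $L^2(\mu)$ by the form $\int A\nabla f\cdot\nabla f\,d\mu$ on
$\HH$. By Lemma \ref{dense}, $\HH$ is the closure of $C_0^\infty(\Omega)$, so this
is the Dirichlet realization. Local solutions are defined in Definition \ref{sol}.

\begin{theorem}\label{harnack}
{\bf (Harnack inequality up to the boundary)} There are $C,R_0>0$ such that, for
$x\in\Omega$ and $0<r<R_0$, every nonnegative solution of $u_t+Lu=0$ in
$B(x,r)\times(0,r^2)$ satisfies
\[
\sup_{(B(x,\frac r2)\cap D)\times(\frac{r^2}4,\frac{r^2}2)}u\ \le\
C\inf_{(B(x,\frac r2)\cap D)\times(\frac{3r^2}4,r^2)}u .
\]
\end{theorem}

\begin{theorem}\label{heat}
The heat kernel $p$ of $L$ with respect to $\mu$ has Gaussian bounds with profile
\[
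\min\Big\{t^{-\frac\alpha2},\
\frac{(|x|+\sqrt t)^{\frac{|\lambda|}2}(|y|+\sqrt t)^{\frac{|\lambda|}2}}
{d^{\frac\alpha2}(x)\,d^{\frac\alpha2}(y)}\Big\}.
\]
For each $T>0$ we have $p(t,x,y)\asymp1$ when $t\ge T$.
\end{theorem}

These correspond to Theorems 1.5, 1.6, 2.10, 2.14 and 2.15 of \cite{FMT1}, with
the same range of $\alpha$ and $\lambda$. The use of round balls is immaterial,
since Theorem \ref{general} below allows any shape.

The idea is as follows. Let $u>0$ be a solution, equal to $1$ at an interior
point. A Harnack chain from that point to $y$ has about $\log(1/\delta(y))$ links.
Hence $u\le C\delta^{-\sigma}$ at earlier times and $1/u\le C\delta^{-\sigma}$ at
later times. Both $u$ and $1/u$ are subsolutions, so it is enough to show that a
subsolution $v\le\delta^{-\sigma}$ is bounded. Now for large $M$ the function
$(v-M)_+$ lives in a thin layer along $\partial D$, and there the energy
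inequality gains a factor proportional to the thickness. The product of these
gains over successive layers beats every power of $\delta$.

The only parabolic theory we quote is Moser's interior estimates for uniformly
parabolic equations. For Theorems \ref{point} and \ref{bdry} those of the
ordinary heat equation suffice (Remark \ref{elem}), so these two theorems
require no De Giorgi--Nash--Moser theory at all.

Playing Harnack chains against decay in thin layers is an old idea. It appears in
the Carleson estimate of Caffarelli, Fabes, Mortola and Salsa \cite{CFMS}, which
is related to a theorem of Domar \cite{Do}, and in the box arguments of Bass and
Burdzy \cite{BB} and Aikawa \cite{Ai}. Our closest model is the short proof of
the boundary Harnack principle by De Silva and Savin \cite{DSS1,DSS2} for
uniformly elliptic and parabolic equations. Recent preprints of Hara
\cite{H1,H2} treat elliptic boundary Harnack principles on uniform domains,
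including some equations with potentials, by iteration. Fast decay from repeated
energy inequalities is also a known device (see e.g.\ \cite{RT}), and the passage
to $1/u$ goes back to Moser. Our contribution is Lemma \ref{key} and the
observation that, used twice, it replaces the weighted theory. The steps from the
Harnack inequality to the heat kernel are standard, and we include them in full.

Section 2 contains the proofs of Theorems \ref{harnack} and \ref{heat}. In
Section 3 we estimate the first eigenfunction and deduce Theorems \ref{point} and
\ref{bdry} together.

\section{Harnack inequality and heat kernel for degenerate operators}

Constants $c,C$ may depend on $\Omega,\alpha,\lambda,\Lambda$ and the constants in
(\ref{L}).

Fix a small $r_0\in(0,1)$, depending on $\Omega$. The set $\{0<\delta<10r_0\}$ is
the disjoint union of a punctured ball and a strip along $\partial\Omega$. Within
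distance $10r_0$ of $\partial\Omega$ the signed distance is $C^2$ with bounded
second derivatives \cite[Section 14.6]{GT}. We use polar coordinates $x=s\xi$ in
the ball, and normal coordinates $x=\xi+s\,{\bf n}(\xi)$ in the strip, where
${\bf n}$ is the inner normal. In both cases $s=\delta(x)$ and
\begin{equation}\label{collar}
d\mu\asymp s^\kappa\,ds\,d\xi,\qquad
\kappa=\begin{cases}N-1+\lambda&\text{in the ball,}\\
\alpha&\text{in the strip.}\end{cases}
\end{equation}
The lower bounds on $\alpha$ and $\lambda$ in (\ref{L}) say exactly that
$\kappa\ge1$.

For $x\in D$ and $r$ in any bounded interval $(0,R]$,
\begin{equation}\label{vol}
\VV(x,r):=\mu(B(x,r)\cap D)\asymp r^N(|x|+r)^\lambda(d(x)+r)^\alpha .
\end{equation}
It is enough to check this for $r\le r_0$. Then $B(x,r)\cap D$ contains a ball of
radius $r/4$ on which $\delta\ge r/4$. There $|y|\asymp|x|+r$ and
$d(y)\asymp d(x)+r$, which gives the lower bound. For the upper bound use
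$d(y)\le d(x)+r$, together with $|y|\asymp|x|$ if $|x|\ge2r$ and
$B(x,r)\subset B(0,3r)$ otherwise.

\subsection{Solutions and interior estimates}

We use the notion of solution of \cite{FMT1}. The set $U$ below may meet
$\partial D$.

\begin{definition}\label{sol}
Let $U\subset\R^N$ be open and let $I$ be an open interval. A subsolution in
$U\times I$ is a continuous function $v$ on $(U\cap D)\times I$, of class
$C^1(I;L^2(U\cap D,\mu))\cap C(I;H^1(U\cap D,\mu))$, such that at each time
\begin{equation}\label{weak}
\int(v_t\phi+A\nabla v\cdot\nabla\phi)\,d\mu\le0\qquad
\text{for all }\ 0\le\phi\in C_0^\infty(U\cap D).
\end{equation}
We call $v$ a solution if $v$ and $-v$ are subsolutions.
\end{definition}

For solutions, continuity is automatic by interior regularity. If $u$ is a
solution with $\inf u>0$, then $1/u$ is a subsolution, as one sees by testing the
equation with $\phi/u^2$.

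On $B(y,\delta(y)/2)$ the weight $m$ is comparable to a constant, uniformly in
$y$. So the equation is uniformly parabolic there, and Moser's estimates apply
(\cite{Mo}; see \cite[Section 5]{SC2} for the version with a density bounded above
and below). We need them in the following form, where (b) is a bounded number of
applications of the usual Harnack inequality.

\begin{proposition}\label{int}
{\bf (Classical interior estimates)}

(a) Let $0<2\rho\le\delta(y)$. If $v$ is a subsolution in $U\times I$, with
$U\supset B(y,\rho)$ and $I\supset[t-\rho^2,t]$, then
\[
v_+(y,t)^2\le\frac C{\rho^2\,\VV(y,\rho)}\int_{t-\rho^2}^t\int_{B(y,\rho)}
v_+^2\,d\mu\,d\tau .
\]

(b) Let $y,z$ be joined in $\{\delta\ge\rho\}$ by a curve of length at most
$20\rho$, and let $\rho^2\le t-s\le20\rho^2$. If $u\ge0$ is a solution in
$U\times I$, where $U$ contains the $\rho$-neighborhood of the curve and
$I\supset[s-\rho^2,t]$, then $u(y,s)\le Cu(z,t)$.
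\end{proposition}

Near $\partial D$ we need only two simple and known facts. The first (compare
\cite[Theorem 2.11]{FMT1}) allows test functions in (\ref{weak}) that do not
vanish on $\partial D$. Put $\chi_\rho=\min\{1,(2\delta/\rho-1)_+\}$. This cutoff
is $0$ for $\delta\le\rho/2$ and $1$ for $\delta\ge\rho$.

\begin{lemma}\label{dense}
Let $0\le f\in\HH$ vanish outside a compact subset of an open set $U\subset\R^N$.
Then $f$ is a limit in $\HH$ of nonnegative functions in $C_0^\infty(U\cap D)$. In
particular, $C_0^\infty(D)$ is dense in $\HH$.
\end{lemma}

\pf{Proof} By truncation we may take $f$ bounded. By (\ref{collar}),
$\int|\nabla\chi_\rho|^2d\mu\le C\rho^{\kappa-1}\le C$. So $\chi_\rho f$ is bounded
in $\HH$, and converges weakly to $f$ as $\rho\to0$. By mollification,
$\chi_\rho f$ lies in the closure of the nonnegative functions in
$C_0^\infty(U\cap D)$. This closure is convex, hence weakly closed. \fin

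\begin{lemma}\label{layer}
If $f\in\HH$ vanishes on $\{\delta\ge\rho\}$, where $\rho\le r_0$, then
\[
\frac1\rho\int f^2\,d\mu\le\int\frac{f^2}\delta\,d\mu\le C\rho\int|\nabla f|^2\,d\mu .
\]
\end{lemma}

\pf{Proof} The first inequality is clear. For almost every $\xi$ in
(\ref{collar}), integration by parts in $s$ gives
\[
\kappa\int_\varepsilon^\rho f^2s^{\kappa-1}ds
=-f(\varepsilon)^2\varepsilon^\kappa-2\int_\varepsilon^\rho ff_s\,s^\kappa ds
\le2\Big(\int_\varepsilon^\rho f^2s^{\kappa-1}ds\Big)^{\frac12}
\Big(\rho\int_\varepsilon^\rho f_s^2\,s^\kappa ds\Big)^{\frac12}.
\]
Cancel the common factor, square, let $\varepsilon\to0$ and integrate in $\xi$. \fin

\subsection{The Harnack inequality up to the boundary}

We prove the following more flexible form of Theorem \ref{harnack}.

\begin{theorem}\label{general}
Let $u\ge0$ be a solution in $U\times(0,T)$. Let $y,z$ be joined in $D$ by a curve
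of length $\ell$ whose $R$-neighborhood lies in $U$, where $0<R\le1$. Then for
$0<s<t<T$
\[
u(y,s)\le u(z,t)\exp\Big\{C\Big(1+\frac{\ell^2}{t-s}+\frac{t-s}s+
\frac{t-s}{R^2}\Big)\Big\}.
\]
\end{theorem}

The proof rests on the next lemma.

\begin{lemma}\label{key}
{\bf (Polynomial growth implies boundedness)} Let $x\in D$, $0<r\le r_0$ and
$\sigma>0$. Let $v$ be a subsolution in $B(x,r)\times I$, with
$I\supset[t_0-r^2,t_0]$. If
\[
0\le v(y,t)\le\Big(1+\frac r{\delta(y)}\Big)^\sigma\qquad
\text{for }\ y\in B(x,r)\cap D,\quad t_0-r^2\le t\le t_0,
\]
then $v(x,t_0)\le C_\sigma$, with $C_\sigma$ independent of $x,r,t_0$ and $v$.
\end{lemma}

We first show how the theorems follow from it.

\pf{Proof of Theorem \ref{general}} We begin with a local claim. If $r\le r_0$,
$x,z\in D$, $|x-z|\le r$, and $u\ge0$ is a solution in $B(x,6r)\times I$ with
$I\supset[-5r^2,3r^2]$, then
\begin{equation}\label{local}
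u(x,-3r^2)\le Cu(z,3r^2).
\end{equation}
Replacing $u$ by $u+\varepsilon$, we may assume $\inf u>0$.

For $y\in D$ put $y^*=y+r\nabla\delta(y)$ if $\delta(y)<r$, and $y^*=y$ otherwise.
Thus $\delta(y^*)\ge r$. Normalize $u$ by $u(x^*,0)=1$, and let
$y\in B(x,2r)\cap D$. The segment $[y^*,x^*]$ has length at most $4r$. It lies in
$\{d\ge r/2\}$: if it comes within $r$ of $\partial\Omega$, the $C^2$ bound on the
signed distance gives $d\ge r-Cr^2$ along it. If it crosses $B(0,r)$, replace the
chord by a shortest arc of $\partial B(0,r)$. Proposition \ref{int}(b) applies to
the resulting curve with $\rho=r/2$.

Let $-4r^2\le t\le-3r^2$. If $\delta(y)\ge r$, we get $u(y,t)\le C$ at once.
Otherwise let $y_j=y+2^{-j}r\nabla\delta(y)$, so that
$\delta(y_j)=\delta(y)+2^{-j}r$ and $y_0=y^*$. Let $J$ be the first index with
$2^{-J}r\le\delta(y)$. Apply Proposition \ref{int}(b) to each link of the chain
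\[
(y,t)\to(y_J,t+4^{-J}r^2)\to\dots\to(y_1,t+4^{-1}r^2)\to(y_0,t+r^2)\to(x^*,0),
\]
taking for $\rho$ the spatial length of the link in all but the last. There are
$J+2$ links and $2^J\le2r/\delta(y)$. Hence, for a fixed $\sigma>0$,
\[
u(y,t)\le C\Big(1+\frac r{\delta(y)}\Big)^\sigma,\qquad -4r^2\le t\le-3r^2 .
\]
Running from $(x^*,0)$ to $(y,t)$ through the points $(y_j,t-4^{-j}r^2)$ gives in
the same way
\[
\frac1{u(y,t)}\le C\Big(1+\frac r{\delta(y)}\Big)^\sigma,\qquad 2r^2\le t\le3r^2 .
\]
Now Lemma \ref{key}, applied to $u/C$ in $B(x,r)$ and to $1/(Cu)$ in $B(z,r)$,
bounds both $u(x,-3r^2)$ and $1/u(z,3r^2)$. This proves (\ref{local}).

For the general statement, let $n$ be the least integer larger than
\[
\frac{6\ell^2}{t-s}+\frac{t-s}s+\frac{6(t-s)}{(r_0R)^2},
\]
and define $r$ by $6r^2=(t-s)/n$. Then $\ell/n\le r$, $6r^2<s$ and $6r<r_0R$. Cut
the curve and the interval $[s,t]$ into $n$ equal parts, and apply (\ref{local})
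$n$ times. \fin

\pf{Proof of Theorem \ref{harnack}} For small $r$, any two points of
$B(x,r/2)\cap D$ are joined in $B(x,3r/4)\cap D$ by a curve of length at most
$2r$. Near $\partial\Omega$, take a segment in an almost isometric chart that
flattens the boundary. Elsewhere take a segment, perturbed so as to miss the
origin. Now apply Theorem \ref{general} with $R=r/4$. The same argument covers the
deformed cubes of \cite{FMT1}, which are convex in a flattening chart. \fin

It remains to prove the lemma.

\pf{Proof of Lemma \ref{key}} For $0<s\le1$ put
\[
Q_s=(B(x,sr)\cap D)\times(t_0-s^2r^2,t_0],\qquad
\|f\|_s^2=\frac1{r^2\,\VV(x,r)}\iint_{Q_s}f^2\,d\mu\,dt .
\]

{\em (i) The gain in a layer.} Let $j\ge1$ and $s'=s+2^{-j-1}\le1$. We claim that
\begin{equation}\label{gain}
v\le M\ \text{ on }Q_{s'}\cap\{\delta\ge4^{-j}r\}\quad\Longrightarrow\quad
\|(v-M)_+\|_s\le C_02^{-j}\|(v-M)_+\|_{s'} .
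\end{equation}
Let $f=(v-M)_+$. Take a smooth cutoff $0\le\eta\le1$, equal to $1$ on $Q_s$ and to
$0$ near the side and the bottom of $B(x,s'r)\times(t_0-s'^2r^2,t_0]$, with
$|\nabla\eta|^2+|\eta_t|\le C4^jr^{-2}$. By Lemma \ref{dense} we may take
$\phi=\eta^2f$ in (\ref{weak}). This gives
\[
\frac12\frac d{dt}\int(\eta f)^2d\mu+\int A\nabla(\eta f)\cdot\nabla(\eta f)\,d\mu
\le\int f^2(A\nabla\eta\cdot\nabla\eta+\eta\eta_t)\,d\mu .
\]
Integrate in time. Since $\eta f$ vanishes where $\delta\ge4^{-j}r$, Lemma
\ref{layer} yields
\[
\iint(\eta f)^2\,d\mu\,dt\le C16^{-j}r^2\iint|\nabla(\eta f)|^2\,d\mu\,dt
\le C4^{-j}\iint_{Q_{s'}}f^2\,d\mu\,dt,
\]
which is (\ref{gain}). The accumulated gains
\[
\varepsilon_j=\prod_{i=1}^{j-1}C_02^{-i}=C_0^{\,j-1}2^{-j(j-1)/2}
\]
satisfy $\sum_j\gamma^j\varepsilon_j<\infty$ for every $\gamma>0$. We use this
twice.

\smallskip
{\em (ii) Expanding cylinders give an $L^2$ bound.} Let $b_j=\|v\|_{1-2^{-j}}$. By
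hypothesis $v\le5^{\sigma j}$ where $\delta\ge4^{-j}r$. Since $v\le M+(v-M)_+$,
(\ref{gain}) with $M=5^{\sigma j}$ gives
\[
b_j\le5^{\sigma j}+C_02^{-j}b_{j+1}.
\]
As $b_j\le\|v\|_1<\infty$ and $\varepsilon_j\to0$, iteration gives
$\|v\|_{1/2}=b_1\le\sum_j5^{\sigma j}\varepsilon_j$.

\smallskip
{\em (iii) Shrinking cylinders give a pointwise bound.} Let $\nu=N+\alpha+2$, and
define recursively
\[
M_1=5^\sigma,\qquad a_j=\|(v-M_j)_+\|_{2^{-j}},\qquad
M_{j+1}=M_j+C_*2^{\nu j}a_j .
\]
If the constant $C_*$ is large enough, then for all $j\ge1$
\begin{equation}\label{Mj}
v\le M_j\quad\text{on }Q_{2^{-j}}\cap\{\delta\ge4^{-j}r\}.
\end{equation}
For $j=1$ this is the hypothesis. To get it for $j+1$, let
$(y,t)\in Q_{2^{-j-1}}$ with $\delta(y)\ge4^{-j-1}r=:2\rho$, and apply Proposition
\ref{int}(a) to $v-M_j$. The cylinder there lies in $Q_{2^{-j}}$, and
$\rho^2\VV(y,\rho)\ge c\,4^{-\nu j}r^2\VV(x,r)$ by (\ref{vol}). So
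$v(y,t)-M_j\le C_*2^{\nu j}a_j$, as required.

By (\ref{Mj}), (\ref{gain}) and $M_{j+1}\ge M_j$ we have
$a_{j+1}\le C_02^{-j}a_j$. Hence $a_j\le\varepsilon_ja_1\le\varepsilon_jb_1$. For
large $j$ the point $(x,t_0)$ belongs to the set in (\ref{Mj}), so
\[
v(x,t_0)\le5^\sigma+C_*b_1\sum_j2^{\nu j}\varepsilon_j\le C_\sigma .
\]
\fin

\subsection{Two-sided estimates of the heat kernel}

The form of $L$ is Markovian and $1\in\HH$. Thus $P_t=e^{-tL}$ preserves
positivity and $P_t1=1$. For $f\in L^2(\mu)$, $P_tf$ is a solution in
$\R^N\times(0,\infty)$. By Proposition \ref{int}(a),
$P_tf(x)=\langle p_{t,x},f\rangle$ for some $p_{t,x}\in L^2(\mu)$; inner products
and norms in this subsection are those of $L^2(\mu)$. The semigroup law shows that
$p(t,x,y)=\langle p_{t/2,x},p_{t/2,y}\rangle$ is a kernel for $P_t$. It is
symmetric, nonnegative, of mass $1$, and a solution in each space variable.

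Any $x,y\in D$ are joined in $D$ by a curve of length at most $C|x-y|$. So by
Theorem \ref{general}, nonnegative solutions in $\R^N\times(0,\infty)$ satisfy
\begin{equation}\label{global}
u(x,s)\le Ce^{C|x-y|^2/s}\,u(y,2s),\qquad 0<s\le2T,
\end{equation}
where from now on constants may depend on $T$.

\pf{Proof of Theorem \ref{heat}} Let $t\le T$, $B_x=B(x,\sqrt t)\cap D$ and
$\VV_x=\mu(B_x)$.

\smallskip
{\em (i) Upper bound.} We use the Davies--Gaffney argument \cite{Da}. For
$E(z)=e^{\zeta\cdot z}$, $\zeta\in\R^N$, and $u=P_sf$,
\[
\frac12\frac d{ds}\|Eu\|^2=-\int A\nabla u\cdot\nabla(E^2u)\,d\mu
\le\int u^2A\nabla E\cdot\nabla E\,d\mu\le\Lambda|\zeta|^2\|Eu\|^2 .
\]
With $\zeta=(y-x)/(8\Lambda t)$ this gives
\[
\langle P_{4t}1_{B_x},1_{B_y}\rangle\le
e^{4\Lambda|\zeta|^2t}\|E1_{B_x}\|\,\|E^{-1}1_{B_y}\|
\le C\sqrt{\VV_x\VV_y}\;e^{-c|x-y|^2/t}.
\]
By (\ref{global}) in each variable, $p(t,x,y)\le Cp(4t,x',y')$ for $x'\in B_x$ and
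$y'\in B_y$. Averaging, we get
$p(t,x,y)\le C(\VV_x\VV_y)^{-1/2}e^{-c|x-y|^2/t}$.

\smallskip
{\em (ii) Lower bound.} Let $f(z)=(1-|z-x|/\sqrt t)_+$. By (\ref{vol}),
$\|f\|^2\ge c\VV_x$, and clearly $\|\nabla f\|^2\le\VV_x/t$. The spectral theorem
and Jensen's inequality give
\[
\langle P_{t/4}f,f\rangle\ge\|f\|^2
\exp\Big(-\frac{\Lambda t\|\nabla f\|^2}{4\|f\|^2}\Big)\ge c\VV_x .
\]
By (\ref{global}) in each variable, $p(t/4,x',x'')\le Ce^{C|x-y|^2/t}p(t,x,y)$ for
$x',x''\in B_x$. Hence $p(t,x,y)\ge c\VV_x^{-1}e^{-C|x-y|^2/t}$. By symmetry we may
replace $\VV_x$ by $\sqrt{\VV_x\VV_y}$.

\smallskip
{\em (iii) The profile.} By (\ref{vol}) we have proved Gaussian bounds with profile
\[
F'=X\,\big[(d(x)+\sqrt t)(d(y)+\sqrt t)\big]^{-\frac\alpha2},\qquad
X=\big[(|x|+\sqrt t)(|y|+\sqrt t)\big]^{\frac{|\lambda|}2}\le C .
\]
The stated profile is $F=\min\{t^{-\alpha/2},X(d(x)d(y))^{-\alpha/2}\}$. If
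$d(x),d(y)\ge\sqrt t$, then $F\asymp F'$. Otherwise
$d(x),d(y)\le\theta\sqrt t$, where $\theta=1+|x-y|/\sqrt t$. Then
$\theta(|x|+\sqrt t)\ge|x|+d(x)\ge d(0)$, and likewise for $y$, so
$X\ge c\theta^\lambda$. Thus both $t^{\alpha/2}F$ and $t^{\alpha/2}F'$ lie between
$c\theta^{\lambda-\alpha}$ and $C$. Powers of $\theta$ are absorbed by changing the
constants in the Gaussian factors.

\smallskip
{\em (iv) Large times.} By (i) and (ii), $p(T,\cdot,\cdot)\asymp1$. For $t>T$,
\[
p(t,x,y)=\int p(t-T,x,z)\,p(T,z,y)\,d\mu(z)
\]
is an average of values of $p(T,\cdot,\cdot)$, so it obeys the same bounds. \fin

\section{Critical point and boundary singularities}

We treat the two singularities at once. For $\alpha$ and $\lambda$ as in (\ref{L}),
let
\begin{equation}\label{V}
V=-\frac\lambda2\Big(N-2+\frac\lambda2\Big)\frac1{|x|^2}
+\frac\alpha2\Big(1-\frac\alpha2\Big)\frac1{d^2}.
\end{equation}
Theorem \ref{point} is the case $(\lambda,\alpha)=(2-N,2)$, and Theorem \ref{bdry}
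is the case $(\lambda,\alpha)=(0,1)$.

By the classical Hardy inequalities, $\EE$ is continuous on $H^1_0(\Omega)$; note
that the first term of $V$ is absent if $N=2$. Since a point has zero capacity,
the space ${\rm Lip}_c(D)$ of Lipschitz functions with compact support in $D$ is
dense in $H^1_0(\Omega)$. So we may use it in place of $C_0^\infty(\Omega)$ to
define $-\Delta-V$ and $\lambda_1$. For a positive $\psi\in C^1(D)$ with locally
bounded Laplacian, multiplication by $\psi$ maps ${\rm Lip}_c(D)$ onto itself, and
integration by parts gives
\begin{equation}\label{gs}
\EE[\psi f]=\int(|\nabla f|^2+qf^2)\,\psi^2dx,\qquad
q=-\frac{\Delta\psi}\psi-V,\qquad f\in{\rm Lip}_c(D).
\end{equation}

\subsection{The first eigenfunction}

For the two critical potentials, \cite{FMT1} takes the next estimate from D\'avila
and Dupaigne \cite{DD}. We include a proof, since Lemma \ref{layer} makes it short.
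It is a barrier argument of the kind used by Brezis, Marcus and Shafrir
\cite{BMS} and in \cite{FMT2}.

\begin{proposition}\label{eigen}
We have $\lambda_1>-\infty$, and there is $\varphi_1\in C^1(D)$ with
$-\Delta\varphi_1-V\varphi_1=\lambda_1\varphi_1$ in $D$ and
$\varphi_1\asymp|x|^{\lambda/2}d^{\alpha/2}$.
\end{proposition}

\pf{Proof} Choose a positive $\psi\in C^2(D)$ equal to $|x|^{\lambda/2}$ near the
origin and to $d^{\alpha/2}$ near $\partial\Omega$. We use the notation of Section 2
with $m=\psi^2$ and $A$ the identity. By the choice (\ref{V}), the terms of order
$\delta^{-2}$ in $q$ cancel, so $|q|\le C/\delta$.

Lemma \ref{layer}, applied to $(1-\chi_\rho)f$, gives
\begin{equation}\label{cpt}
\int\frac{f^2}\delta\,d\mu\le C\rho\int|\nabla f|^2d\mu
+C_\rho\int_{\{\delta\ge\rho/2\}}f^2d\mu,\qquad f\in\HH,\quad\rho\le r_0 .
\end{equation}
Hence the form on the right of (\ref{gs}) is continuous on $\HH$, and coercive
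after adding a multiple of $\int f^2d\mu$. By (\ref{cpt}) and Rellich's theorem,
$\HH$ embeds compactly in $L^2(\delta^{-1}\mu)$. So this form has a minimizer
$g\ge0$ subject to $\int g^2d\mu=1$, and by Lemma \ref{dense} the minimum is
$\lambda_1$. Thus $Sg=0$, where $S=L+q-\lambda_1$, and $\varphi_1=\psi g$ solves
the stated equation. By interior regularity and the strong maximum principle,
$\varphi_1$ is $C^1$ and positive in $D$. It remains to show that $g\asymp1$ near
$\partial D$.

Fix $\beta>0$ with $|q-\lambda_1|\le\beta/\delta$, and put
$g_\pm=1\mp4\beta\delta$. If $\rho$ is small, then on $\{\delta\le\rho\}$ we have
$\frac12\le g_\pm\le\frac32$ and
\[
-L\delta=\Delta\delta+\frac{2\nabla\psi\cdot\nabla\delta}\psi
=\frac\kappa\delta+O(1)\ge\frac1{2\delta}.
\]
Therefore $Sg_+\ge0\ge Sg_-$ there. Choose $M$ with $M^{-1}g_-<g<Mg_+$ on the
compact set $\{\delta=\rho\}$. Let $f$ be either $(g-Mg_+)_+$ or $(M^{-1}g_--g)_+$
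on $\{\delta<\rho\}$, and $0$ elsewhere. Then $f\in\HH$, and $f$ vanishes near
$\{\delta=\rho\}$. By Lemma \ref{dense} and (\ref{cpt}) we may test the
corresponding differential inequality with $f$. With Lemma \ref{layer} this gives
\[
\int|\nabla f|^2d\mu\le\beta\int\frac{f^2}\delta\,d\mu
\le C\beta\rho\int|\nabla f|^2d\mu .
\]
If $\rho$ was chosen with $C\beta\rho<1$, then $f=0$. So
$\frac1{2M}\le g\le\frac{3M}2$ on $\{\delta<\rho\}$. \fin

\subsection{Sharp description of the heat kernel for all values of time}

\pf{Proof of Theorems \ref{point} and \ref{bdry}} By Proposition \ref{eigen}, the
operator $L=-\varphi_1^{-2}\dv(\varphi_1^2\nabla\,\cdot\,)$ is of the form
(\ref{L}). Identity (\ref{gs}) with $\psi=\varphi_1$ reads
\[
\EE[\varphi_1f]=\int(|\nabla f|^2+\lambda_1f^2)\,\varphi_1^2\,dx,\qquad
f\in{\rm Lip}_c(D),
\]
and ${\rm Lip}_c(D)$ is dense in $\HH$ by Lemma \ref{dense}. So the unitary map
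$f\mapsto\varphi_1f$ from $L^2(\varphi_1^2dx)$ to $L^2(\Omega)$ carries
$L+\lambda_1$ to $-\Delta-V$. The heat kernel of $-\Delta-V$ is therefore
\[
e^{-\lambda_1t}\varphi_1(x)\varphi_1(y)\,p(t,x,y).
\]
By Theorem \ref{heat} and Proposition \ref{eigen}, it has Gaussian bounds with
profile
\[
(|x||y|)^{\frac\lambda2}\min\Big\{\Big(\frac{d(x)d(y)}t\Big)^{\frac\alpha2},\
(|x|+\sqrt t)^{\frac{|\lambda|}2}(|y|+\sqrt t)^{\frac{|\lambda|}2}\Big\},
\]
and for $t\ge T$ it is comparable to
$e^{-\lambda_1t}(|x||y|)^{\lambda/2}(d(x)d(y))^{\alpha/2}$. Now take
$(\lambda,\alpha)=(2-N,2)$ and $(\lambda,\alpha)=(0,1)$. \fin

Other values of $(\lambda,\alpha)$ give the estimates of \cite{FMT1} for the
subcritical potentials $c|x|^{-2}$ and $c\,d^{-2}$.

\begin{remark}\label{elem}
{\rm For the operator used in the last proof, Proposition \ref{int} reduces to
facts about the heat equation. Let $2\rho\le\delta(y)$, so that
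$|V+\lambda_1|\le C\rho^{-2}$ on $B(y,\rho)$. Consider a cylinder over this ball of
height comparable to $\rho^2$, with time measured from its bottom. If $v$ is a
subsolution, then $e^{-Ct/\rho^2}\varphi_1v_+$ is subcaloric, and (a) follows from
the mean value inequality for subcaloric functions. If $u\ge0$ is a solution, then
$w=\varphi_1u$ satisfies $|w_t-\Delta w|\le C\rho^{-2}w$. By the maximum principle,
$w$ is comparable to the caloric function with the same values on the parabolic
boundary. So (b) follows from the classical Harnack inequality of Hadamard and Pini
for caloric functions.}
\end{remark}

\end{document}
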